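# A short, self-contained proof that long linear MDS codes have only linear extensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Alderson, Bruen and Silverman proved that every MDS extension of a sufficiently long linear MDS code is equivalent to a linear code. Their proof is an induction in projective space, and it quotes the theory of functions that determine few directions. We give a short proof from first principles. The induction is replaced by the observation that an affine function without zeros is constant. The required bound on directions is proved in about a page, for all finite fields at once.

## 1. Introduction

Let $q=p^h$ with $p$ prime. An *$(n,k,q)$-MDS code*, where $n\ge k\ge1$, is a set of $q^k$ words in $\mathbb F_q^n$, no two of which agree in $k$ positions. Equivalently, any $k$ positions take each of their $q^k$ possible values exactly once. An *extension* of such a code $C$ is an $(n',k,q)$-MDS code, with $n'>n$, that gives $C$ when its $n'-n$ new positions are deleted.

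A set in the plane $\mathbb F_q^2$ *determines* a direction if some line with that direction contains two of its points. Let $\mathcal P(q)$ be the least number of directions determined by a set of $q$ points that is not a line. For $q=2$ there is no such set, and we put $\mathcal P(2)=\infty$.

**Theorem 1.** *Let $C$ be a linear $(n,k,q)$-MDS code with $n\ge q-\mathcal P(q)+k$. Then every extension of $C$ becomes linear after a permutation of the symbols in each new position.*

**Theorem 2.** *The same conclusion holds for every linear $(n,k,q)$-MDS code with $n\ge\beta$, where*

$$
\beta=\begin{cases}\tfrac12(q-3)+k & \text{if } h=1,\\[2pt] q-p^{h-t}+k-1 & \text{if } h>1 \text{ and } t \text{ is the largest proper divisor of } h.\end{cases}
$$

These are the main results of Alderson, Bruen and Silverman [1, Theorem 6.5 and Corollary 6.6 of the arXiv version]. They are stated there for one new position and with strict inequalities. The case of equality is explicit in [1] for $k=3$ and implicit for larger $k$.

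### Previous work

The proof in [1] has two parts.

The first part is geometric. It models the code in $PG(k,q)$ and introduces primitive sets in every dimension. It then assembles hyperplanes from smaller flats, using transversals to skew subspaces, and inducts on the dimension. Alderson and Gács [2] later proved that every extendable linear code has *some* linear extension (see [3] for the additive case). That theorem recovers the applications to maximal codes, but it does not say that a *given* extension is equivalent to a linear code.

The second part is a lower bound on $\mathcal P(q)$, which [1] quotes.

- For prime $q$ the bound is due to Rédei and Megyesi [8]. Other proofs are in [7] and [9].
- For general $q$ it comes from the structure theorem of Blokhuis, Ball, Brouwer, Storme and Szőnyi [5], as simplified and extended by Ball [4]. Sziklai [10] recently settled the last case of linearity for sets with fewer than $(q+3)/2$ directions.
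- Csajbók [6, Theorem 3.6] gave a short derivation of the inequalities in the structure theorem from results on blocking sets. It does not show that the parameter $s$ in those inequalities is the order of a subfield, which is what produces the divisor $t$ in Theorem 2.

### What is new

The contribution is the proof, which is simpler in two ways.

1. **Theorem 1 is proved directly, for all $k$ at once** (Section 2). The projective model, the higher-dimensional primitive sets, the transversal arguments and the induction are all replaced by the elementary Lemma 3. If one quotes the planar bound, as [1] does, Section 2 is the entire proof of both theorems.

2. **The structure theorem is no longer needed** (Section 3). We combine an argument of Rédei with one of Csajbók, proving both in full. We then show that a single differentiation gives the missing subfield statement, with no case distinctions on $p$, $h$ or $s$.

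No cited result is used in the proofs. We need only basic facts about finite fields and roots of polynomials in one variable.

## 2. Proof of Theorem 1

"Affine" always means affine over $\mathbb F_q$.

**Lemma 3.** *If $f:\mathbb F_q^r\to\mathbb F_q$ is affine and nonconstant on every line parallel to a coordinate axis, then $f$ is affine.*

*Proof.* Let $g_i(x)=f(x+e_i)-f(x)$ be the slope of $f$ on the line through $x$ parallel to the $i$th axis. It is never zero. It is also affine on every axis-parallel line, being a difference of two functions with that property. An affine function without zeros is constant. So $g_i$ is constant on every axis-parallel line, and hence on $\mathbb F_q^r$. Therefore $f(x)=f(0)+\sum_i g_ix_i$. ∎

*Proof of Theorem 1.* The new positions can be treated one at a time, so let the extension be $\{(c,\varphi(c)):c\in C\}$. It suffices to show that each of the $q$ fibres of $\varphi$ is an affine hyperplane of the vector space $C$. Indeed, disjoint hyperplanes are parallel, so the fibres are then the level sets of one linear form on $C$. A permutation of the symbols turns $\varphi$ into that form.

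For $k=1$ the fibres are points and we are done. Let $k\ge2$, and let $S$ be a fibre. Since the extension is MDS,

$$\text{no two words of } S \text{ agree in } k-1 \text{ positions,}\tag{1}$$

and each $x\in\mathbb F_q^{k-1}$ is the initial segment of exactly one word of $S$. Let $f(x)$ be the $k$th entry of that word. A word of $C$ is determined by its first $k$ entries, so

$$S=\{c\in C: c_k=f(c_1,\dots,c_{k-1})\}.$$

We must show that $f$ is affine.

Let one variable $x_i$ vary and fix the other $k-2$. This gives a set $U$ of $q$ words of $S$. They lie in the affine plane $\pi$ formed by all words of $C$ with those $k-2$ fixed entries. Since $C$ is MDS, any two of the remaining $n-k+2$ entries are a system of affine coordinates on $\pi$. The level lines of these entries therefore have $n-k+2$ distinct directions. By (1), $U$ determines none of them. So $U$ determines at most

$$(q+1)-(n-k+2)<\mathcal P(q)$$

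directions, and hence $U$ is a line.

The entry $x_i$ is an affine parameter on this line, so the $k$th entry $f$ is an affine function of $x_i$. It is nonconstant by (1). By Lemma 3, $f$ is affine. ∎

**Remark.** The same proof gives the variant [1, Theorem 6.4], in which $k\ge3$ and the bound on $n$ is replaced by the existence of two *primitive* positions. In the language of codes, position $j$ is primitive if any $q^{k-2}$ words of $C$ that share their $j$th entry and satisfy (1) form an affine subspace.

The bound on $n$ was used only to show that $U$ is a line. Suppose instead that positions $1$ and $2$ are primitive, and choose $j\in\{1,2\}$ with $j\ne i$. Then $U=\pi\cap\{c\in S:c_j=x_j\}$ is an intersection of affine subspaces. It has $q$ points, so again it is a line.

## 3. Proof of Theorem 2

**Proposition 4.** *Let $U\subset\mathbb F_q^2$ be a set of $q$ points that is not a line. If $U$ determines $N\le(q+1)/2$ directions, then $N\ge q/s+1$ for some proper subfield $\mathbb F_s$ of $\mathbb F_q$.*

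Step 1 below is Rédei's argument [8], and Step 2 is Csajbók's [6, Theorem 2.3]. Step 3 is the shortcut. Differentiating a divisibility relation and comparing coefficients is a familiar technique in this subject [4, 5, 10]. Our observation is that after Step 2 it can be applied to the very simple relation $F\mid W_0$.

*Proof.* Among the lines that meet $U$ and have a determined direction, choose one containing the fewest points of $U$, say $s$. Since $U$ is not a line, $s<q$ and $N\ge2$. Choose coordinates so that this line is horizontal and the vertical direction is also determined. Then exactly $q+1-N$ slopes $m\in\mathbb F_q$ are undetermined.

Counting along the lines through one point of $U$ gives $N(s-1)\le q-1$. Adding $2N\le q+1$, we get

$$N(s+1)\le 2q.\tag{2}$$

**Step 1. No line with a determined slope $m\in\mathbb F_q$ meets $U$ in exactly one point.**

For $m\in\mathbb F_q$, define $R_m$ and $W_m$ by

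$$R_m(X)=\prod_{(a,b)\in U}(X+am-b)=X^q-X+W_m(X).$$

The multiplicity of $c$ as a root of $R_m$ is the number of points of $U$ on the line $y=mx+c$. Thus $W_m=0$ exactly when $m$ is undetermined.

For $N\le j<q$, the coefficient of $X^j$ in $W_m$ is a polynomial in $m$ of degree at most $q-j\le q-N$. It vanishes at the $q+1-N$ undetermined slopes, so it is zero. Hence

$$\deg W_m\le N-1\quad\text{for all } m.\tag{3}$$

Now let $m$ be determined. Every root of $R_m$ lies in $\mathbb F_q$, so it is a root of $W_m$. Differentiation lowers the multiplicity of a root by at most one. Therefore $R_m$ divides

$$W_mR_m'=W_m(W_m'-1).$$

This product has degree at most $2N-3<q$, so it is zero. As $W_m\ne0$, we obtain

$$R_m'=0\quad\text{and}\quad W_m'=1.\tag{4}$$

So $R_m$ has no simple root, as claimed. Taking $m=0$ shows that $s>1$.

**Step 2. Every horizontal line that meets $U$ contains exactly $s$ of its points.**

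For $u=(a_0,b_0)\in U$, put

$$P_u(Y)=\prod_{(a,b)\in U\setminus\{u\}}\bigl((a-a_0)Y-(b-b_0)\bigr).$$

If $m\in\mathbb F_q$ is determined, then $P_u(m)=0$ by Step 1. If $m$ is undetermined, the factors of $P_u(m)$ are the $q-1$ nonzero elements of $\mathbb F_q$, so $P_u(m)=-1$. These values do not depend on $u$, and $\deg P_u<q$. Hence the polynomial $P_u$ does not depend on $u$.

The order of vanishing of $P_u$ at $0$ is the number of other points of $U$ on the horizontal line through $u$. This number is therefore $s-1$ for every $u$, as claimed.

It follows that $s$ divides $q$, and that

$$R_0=F^s,$$

where $F$ is monic of degree $q/s$ and has $q/s$ distinct roots in $\mathbb F_q$. Since $1<s<q$, both $s$ and $q/s$ are powers of $p$ greater than $1$.

**Step 3. $N\ge q/s+1$, and $q$ is a power of $s$.**

The polynomial $F$ divides both $R_0$ and $X^q-X$. So $W_0=FH$ for some polynomial $H$, which is nonzero because the slope $0$ is determined. By (3),

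$$0\le\deg H\le N-1-q/s.$$

This proves that $N\ge q/s+1$.

Next, $(F-X^{q/s})^s=W_0-X$ has degree less than $N$, and $X^{q/s}$ has derivative zero. Hence $\deg F'<N/s$, and (2) gives

$$\deg(F'H)<\frac Ns+N-\frac qs\le\frac qs=\deg F.$$

Differentiating $W_0=FH$ and using (4), we get

$$1-F'H=FH'.$$

The left side has degree less than $\deg F$ and is divisible by $F$, so it is zero. Thus $F'H=1$, and $H$ is a constant $\gamma$. The definition of $W_0$ now reads

$$F^s-\gamma F=X^q-X.$$

Write $F=\sum_j\alpha_jX^j$, so that $F^s=\sum_j\alpha_j^sX^{js}$. Comparing coefficients gives

$$\gamma\alpha_1=1,\qquad \gamma\alpha_{js}=\alpha_j^s\quad\text{whenever } j\ge1 \text{ and } js\ne q.$$

If $q$ were not a power of $s$, then the infinitely many coefficients $\alpha_1,\alpha_s,\alpha_{s^2},\dots$ would all be nonzero, which is impossible. So $q$ is a power of $s$, and $\mathbb F_s$ is a proper subfield of $\mathbb F_q$. ∎

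*Proof of Theorem 2.* If $q=2$, then $\mathcal P(q)=\infty$. If $q$ is an odd prime, there is no proper subfield, so Proposition 4 gives $\mathcal P(q)\ge(q+3)/2$.

If $h>1$, the largest proper subfield has order $p^t$. By Proposition 4, either $\mathcal P(q)\ge q/2+1$ or $\mathcal P(q)\ge q/s+1$ with $s\le p^t$. Both alternatives give $\mathcal P(q)\ge p^{h-t}+1$.

In every case $\beta\ge q-\mathcal P(q)+k$, so Theorem 1 applies. ∎
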